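\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}[1]{{\rm e}^{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spec}{\operatorname{spec}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Effective measure of states for quantum impurities]{Effective measure of states for quantum impurities: the $g$-theorem to all orders}
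\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small
{\bf Abstract.}
We prove that the effective partition function of a quantum system coupled to a scale invariant field is the Laplace transform of a positive measure, up to a relative error of the order of temperature over cutoff. This holds at every coupling strength, and becomes exact in every ultraviolet limit. It applies to atoms in an Ohmic photon field and to the spin-boson, Caldeira--Leggett, Kondo and Anderson models. Betz and Castrigiano obtained such a measure for the harmonic oscillator and conjectured that it exists more generally. Its positivity amounts to infinitely many inequalities, the first of which is the $g$-theorem on the decrease of boundary entropy. The proof rests on an extension of Stahl's theorem, the former BMV conjecture, to von Neumann algebras with half-sided translations.}

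\vspace{1mm}\noindent
{\footnotesize {\it 2020 Math.\ Subj.\ Class.:} 81V10, 82B10, 46L60, 81T40}
\end{quote}

\section{Introduction}

When a small quantum system is in contact with a massless field, the Hamiltonian takes the form
\[
H=H_{\rm S}+H_{\rm f}+H_{\rm I},
\]
the three terms describing the system, the free field and their interaction. A bound charge in the photon field is of this kind, and so is a magnetic impurity in a metal. The thermodynamics of the small system is contained in the effective partition function
\begin{equation}\label{ratio}
Z(\beta)=\Tr\e{-\beta H}\big/\Tr\e{-\beta H_{\rm f}},
\end{equation}
taken in the limit of a continuum of field modes. To read $Z$ as the partition function of an autonomous system, one needs a positive measure $\mu$ with
\begin{equation}\label{laplace}
Z(\beta)=\hat\mu(\beta):=\int\e{-\beta E}\,\mu(\dd E).
\end{equation}
A quotient of two Laplace transforms has no evident reason to be of this form.

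Betz and Castrigiano \cite{BC}, building on \cite{CK}, proved \eqref{laplace} for a charged harmonic oscillator in the ultraviolet limit. They called $\mu$ the \textbf{effective measure of states}. Their proof uses an explicit formula for $Z$, and they conjectured that the measure exists for other confined systems too, and that it describes their spectral lines. The damped oscillator is also studied in \cite{HZ}. On the other hand, there are simple environments for which the inverse Laplace transform of $Z$, and even the specific heat, take negative values \cite{HIT,IHT}.

The function \eqref{ratio} has a second history in boundary conformal field theory. Affleck and Ludwig \cite{AL} conjectured that the boundary entropy decreases along the renormalization group flow. This is the $g$-theorem. Friedan and Konechny \cite{FK} derived it from Ward identities, in the form $(\ln Z)''\ge0$; see \cite{CST,CKR} for an information theoretic version and for line defects. Now \eqref{laplace} implies that all the matrices
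\begin{equation}\label{hankel}
\big(Z^{(j+k)}(\beta)\big)_{j,k=0}^{n},\qquad n=1,2,\dots,
\end{equation}
are positive semidefinite. The $g$-theorem is the case $n=1$. To our knowledge the higher cases have not appeared in that literature, even as a conjecture.

We show that \eqref{laplace} is a consequence of locality, scale invariance of the field and positivity of the energy. For a local ultraviolet cutoff at energy $\Lambda$ we construct a positive measure $\mu$ such that
\[
|\ln Z(\beta)-\ln\hat\mu(\beta)|\le\frac{C}{\beta\Lambda}\qquad\text{for all }\beta\ge1/\Lambda .
\]
Neither weak coupling nor solvability is required. We treat an arbitrary finite-level atom in an Ohmic Bose field, and arbitrary local polynomial interactions with massless fermions or with any other bounded scaling fields. The order of the error is optimal. It follows that every ultraviolet limit of these models has an effective measure of states. For the Caldeira--Leggett model with general confining and Coulomb potentials, for the Anderson model, and for perturbations of dimension below $1/2$, we also show that the limit exists.

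All of this comes from one statement about operator algebras, Theorem \ref{main}. Its degenerate case says that $\beta\mapsto\Tr\e{-A-\beta V}$ is the Laplace transform of a positive measure for Hermitian matrices $A,V$. This was conjectured by Bessis, Moussa and Villani \cite{BMV} and proved by Stahl \cite{St}. We do not use Stahl's theorem, but we take from \cite{St,Er,He} the idea that the measure is produced by the eigenvalues at complex $\beta$. Here there are no eigenvalues, and the algebra itself moves with $\beta$. We stop this motion by a complex dilation, and count spectrum with the Feshbach map and the determinant underlying Brown's measure \cite{Br}. Complex dilation and the Feshbach map are the tools of the resonance theory of Bach, Fr\"ohlich and Sigal \cite{BFS}. The two new steps are a causality argument, which confines the counted spectrum to a half-plane, and a maximum principle, which turns this confinement into \eqref{laplace}.

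Two questions are not settled here. One is the existence of ultraviolet limits in general. The other is the second part of the conjecture of \cite{BC}, on the analytic continuation of the density of $\mu$.

Section \ref{concepts} sets up the framework, and Section \ref{results} contains the models and the results. Theorem \ref{main} is proved in Sections \ref{spectrum} and \ref{measure}, and the remaining results in Section \ref{uv}. We put $\hbar={\rm k}=1$.

\section{Partition function in a scale invariant environment}\label{concepts}

\subsection{The ratio of partition functions}
Let $N$ be a von Neumann algebra on a separable Hilbert space $\cH$, with a cyclic and separating unit vector $\Omega$ and modular operator $\e{-L}$. For self-adjoint $X\in N$ put
\begin{equation}\label{araki}
\cZ_N(X):=\|\e{-(L+X)/2}\Omega\|^2 .
\end{equation}
If $\Omega$ represents the Gibbs state of a matrix $H_0$, then $\cZ_N(\beta V)=\Tr\e{-\beta(H_0+V)}/\Tr\e{-\beta H_0}$. In general \eqref{araki} is finite, and Araki's perturbation theory gives the following facts; see \cite{Ar}, \cite[Section 5.4.1]{BR} and \cite[Section 5]{DJP}.
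\begin{itemize}
\item[(A1)] $\ln\cZ_N$ is convex, $\ln\cZ_N(X)\ge-\langle\Omega,X\Omega\rangle$, and $|\ln\cZ_N(X)-\ln\cZ_N(X')|\le\|X-X'\|$.
\item[(A2)] $\cZ_N(X_n)\to\cZ_N(X)$ if $X_n\to X$ strongly.
\item[(A3)] $\cZ_N(X)=\sum_{k\ge0}(-1)^k\int_{0\le s_1\le\dots\le s_k\le1}\langle X(s_1)\cdots X(s_k)\rangle\,\dd s$. The brackets are the imaginary time Green functions of $\Omega$. They are bounded by the product of the norms of their entries.
\end{itemize}
For a free field, the series (A3) is the limit of the corresponding series for finitely many modes. Thus \eqref{araki} is the effective partition function \eqref{ratio}, divided by the dimension of the small system. This constant factor plays no role.

\subsection{Environments without a scale}

\begin{definition}
A \textbf{scale invariant environment} consists of a von Neumann algebra $M$ on $\cH$, a cyclic and separating unit vector $\Omega$, and a self-adjoint operator $P\ge0$ with $P\Omega=0$ and
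\[
\e{\ii aP}M\e{-\ii aP}\subset M\qquad\text{for }a\ge0 .
\]
\end{definition}

One should think of a field moving at unit speed along a line. Then $P$ is its energy, $\Omega$ is the vacuum, and $M$ consists of the observables on the half-line $x>0$. The kernel of $P$ need not be one-dimensional. So we may, and do, include the small system in $M$, as a matrix algebra in its tracial state.

Let $\e{-K}$ be the modular operator of $(M,\Omega)$. Borchers' theorem \cite{Bo} states that
\begin{equation}\label{borchers}
\e{\ii sK}P\e{-\ii sK}=\e{2\pi s}P,\qquad s\in\R .
\end{equation}
Hence $K$ generates dilations, which explains the name.

\subsection{Thermal states from the vacuum}
For $\beta>0$ put
\[
M_\beta:=\e{-\ii\beta P/2\pi}M\e{\ii\beta P/2\pi}\supset M,\qquad
K_\beta:=\e{-\ii\beta P/2\pi}K\e{\ii\beta P/2\pi},\qquad \cZ_\beta:=\cZ_{M_\beta}.
\]
The modular operator of $(M_\beta,\Omega)$ is $\e{-K_\beta}$, and \eqref{borchers} gives
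\begin{equation}\label{Kbeta}
\e{\ii tK_\beta}=\exp\Big(\ii\beta\,\frac{\e{2\pi t}-1}{2\pi}\,P\Big)\e{\ii tK}.
\end{equation}
So $K_\beta=K+\beta P$ on $D(K)\cap D(P)$. For the time evolution generated by $K_\beta/\beta$, the vector $\Omega$ is an equilibrium state of $M_\beta$ at inverse temperature $\beta$. This familiar description of thermal states is studied in \cite{BY}. It becomes concrete in terms of fields.

\begin{definition}
A \textbf{bounded scaling field} of dimension $d\ge0$ is a norm continuous linear map $f\mapsto\Phi(f)=\int f(x)\Phi(x)\dd x$ from $C_c^\infty(\R)$ to the bounded operators, such that $\Phi(f)\in M$ if $f$ is supported in $(0,\infty)$, and
\[
\e{\ii aP}\Phi(x)\e{-\ii aP}=\Phi(x+a),\qquad
\e{\ii sK}\Phi(x)\e{-\ii sK}=\e{2\pi ds}\Phi(\e{2\pi s}x).
\]
\end{definition}

The operators of the small system are constant fields of dimension $0$. At inverse temperature $\beta$, the field $\Phi(0)$ evolves in time $t$ into
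\begin{equation}\label{thermalfield}
\Phi_\beta(t)=\dot x_\beta(t)^d\,\Phi(x_\beta(t)),\qquad x_\beta(t)=\frac{\beta}{2\pi}\big(\e{2\pi t/\beta}-1\big).
\end{equation}
The identity
\begin{equation}\label{sinh}
\frac{\sqrt{\dot x_\beta(t)\dot x_\beta(t')}}{x_\beta(t)-x_\beta(t')}=\frac{\pi/\beta}{\sinh(\pi(t-t')/\beta)}
\end{equation}
turns vacuum two-point functions into thermal ones. In particular, for the free Fermi and Bose fields below, $\Phi_\beta$ is exactly the free field in its Fermi--Dirac or Planck state.

\subsection{Laplace transforms}\label{seclaplace}
Let $\cL$ be the set of finite functions on $(0,\infty)$ of the form $\hat\mu$, with $\mu$ a positive Borel measure on $\R$. A continuous function $Z$ belongs to $\cL$ if and only if all matrices $(Z(\beta_j+\beta_k))_{j,k}$ are positive semidefinite \cite[Chapter VI, \S21]{Wid}. Elements of $\cL$ are convex, and convex functions are continuous. Hence \emph{$\cL$ is closed in the topology of pointwise convergence.} The bottom of the support of $\mu$ is $-\lim_{\beta\to\infty}\beta^{-1}\ln\hat\mu(\beta)$. It is at least $E$ if and only if $\e{\beta E}\hat\mu(\beta)$ is non-increasing.

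\section{Models and main results}\label{results}

\subsection{Systems coupled to a massless field}
The ultraviolet cutoff is implemented by real test functions supported in $(0,1)$. So at first we use units in which the cutoff is one.

\emph{Polynomial interactions.} Let $\Phi^1,\dots,\Phi^n$ be bounded scaling fields, and let $F_1,\dots,F_n$ be such test functions. Let $\cV$ be a self-adjoint polynomial in $n$ non-commuting variables and their adjoints. Denote by $|\cV|$ the sum of the moduli of its coefficients. The effective partition function is
\begin{equation}\label{Zpoly}
Z(\beta)=\cZ_\beta\Big(\beta\,\cV\big(\Phi^1_\beta(F_1),\dots,\Phi^n_\beta(F_n)\big)\Big).
\end{equation}
The basic example has finitely many free Fermi fields $\psi_j$, each with one-particle space $L^2(\R)$ and linear dispersion, and $\Omega$ is the filled Fermi sea. The algebra $M$ is generated by the $\psi_j(f)$ with $f$ supported in $(0,\infty)$, and by the small system, which may contain spins and fermionic levels $d_j$. By the Reeh--Schlieder and Bisognano--Wichmann properties of free fields, this is a scale invariant environment, and $\psi_j$ is a bounded scaling field of dimension $1/2$. Then \eqref{Zpoly} includes the Anderson model, and the Kondo model with any spin, anisotropy and number of channels.

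\emph{Ohmic Bose fields.} On the Fock space over $L^2(\R_+)^n$ let $H_{\rm f}=\sum_j\int\omega\,a_j^*(\omega)a_j(\omega)\dd\omega$ and
\[
\phi_j(f)=\int_0^\infty\sqrt{\omega/\pi}\,\Big(\hat f(\omega)a_j^*(\omega)+\overline{\hat f(\omega)}a_j(\omega)\Big)\dd\omega,\qquad \hat f(\omega)=\int\e{\ii\omega x}f(x)\dd x .
\]
For Hermitian matrices $H_{\rm S},Q_1,\dots,Q_n$, which need not commute, consider
\begin{equation}\label{Hbose}
H=H_{\rm S}+H_{\rm f}+\sum_jQ_j\phi_j(F).
\end{equation}
After the angular integration, the dipole coupling of \cite{BC} has this form. There $n=3$, the $Q_j$ are proportional to the components of the momentum, and a sharp cutoff replaces $\hat F$. For $2\times2$ matrices and $n=1$, \eqref{Hbose} is the Ohmic spin-boson model. By Wick's theorem, the continuum limit of \eqref{ratio} is the expected trace of a time ordered exponential,
\begin{equation}\label{Zbose}
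Z(\beta;H_{\rm S})=\mathbb E\,\Tr\,\mathcal T\exp\Big(-\int_0^\beta\Big(H_{\rm S}+\sum_j\Xi_j(s)Q_j\Big)\dd s\Big).
\end{equation}
The $\Xi_j$ are independent centered stationary Gaussian processes of period $\beta$. Their covariance $D_F$ has the Fourier coefficients
\begin{equation}\label{cov}
\hat D_F(\nu)=\int_0^\beta\e{\ii\nu s}D_F(s)\dd s=\frac2\pi\int_0^\infty|\hat F(\omega)|^2\frac{\omega^2}{\omega^2+\nu^2}\,\dd\omega,\qquad\nu\in\frac{2\pi}\beta\mathbb Z .
\end{equation}
The matrices and the Weyl operators on the half-line generate a scale invariant environment with $P=H_{\rm f}$. In it $\phi_j$ transforms with dimension $1$, but is unbounded.

In both classes, a dilation shows that the model with cutoff $1/\eps$ has the partition function $Z(\beta/\eps)$. Its test functions are $f_\eps=\eps^{-1}F(\cdot/\eps)$. Its interaction is $\eps^{-1}\cV$ evaluated on the fields $\eps^d\Phi_\beta(f_\eps)$, respectively $\eps^{-1}H_{\rm S}+\sum_jQ_j\phi_j(f_\eps)$.

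\subsection{Main results}
The central result is exact and has no reference to fields.

\begin{theorem}\label{main}
Let $(M,P,\Omega)$ be a scale invariant environment, and let $A,V\in M$ be self-adjoint. Then
\[
\cZ_\beta(A+\beta V)=\big\|\e{-(K_\beta+A+\beta V)/2}\Omega\big\|^2=\hat\mu(\beta)\qquad\text{for all }\beta>0,
\]
where $\mu$ is a finite positive measure supported in $[\inf\spec(P+V),\infty)$. If $A=0$, it is a probability measure.
\end{theorem}

For $P=0$ and a matrix algebra $M$ this is Stahl's theorem. The physical partition functions differ from those of Theorem \ref{main} only because the test functions are transported by $x_\beta$. The term $A$ absorbs this effect to first order, which leads to the next two theorems.

\begin{theorem}\label{poly}
For every model \eqref{Zpoly} there is a finite positive measure $\mu$, with support bounded below, such that
\[
|\ln Z(\beta)-\ln\hat\mu(\beta)|\le C\,|\cV|/\beta\qquad\text{for all }\beta\ge1 .
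\]
The constant $C$ depends only on the fields, the test functions and the degree of $\cV$.
\end{theorem}

\begin{theorem}\label{bose}
For every model \eqref{Hbose} there is a positive measure $\mu$, with support bounded below, such that for all $\beta\ge1$
\[
Z\Big(\beta;H_{\rm S}+\frac{C}{\beta^2}\sum_jQ_j^2\Big)\le\hat\mu(\beta)\le Z\Big(\beta;H_{\rm S}-\frac{C}{\beta^2}\sum_jQ_j^2\Big).
\]
The constant $C$ depends only on $F$. In particular $|\ln Z(\beta;H_{\rm S})-\ln\hat\mu(\beta)|\le C\sum_j\|Q_j\|^2/\beta$.
\end{theorem}

Here $C$ is independent of $H_{\rm S}$ and of the number of levels. For a bound charge, where the $Q_j$ are momenta, the error amounts to a small change of the mass. Both errors vanish as the cutoff is removed, so Section \ref{seclaplace} gives the following.

\begin{corollary}[The $g$-theorem to all orders]\label{gthm}
Let $Z_k$ be partition functions as in Theorem \ref{poly} or \ref{bose}, with fixed fields, test functions and degree. Let $\eps_k\to0$, and let $|\cV_k|$, respectively $\sum_j\|Q_{j,k}\|^2$, be $o(1/\eps_k)$. Suppose that for some real numbers $E_k$ the limit
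\[
Z(\beta)=\lim_{k\to\infty}\e{\beta E_k}Z_k(\beta/\eps_k)
\]
exists in $(0,\infty)$ for all $\beta>0$. Then $Z$ is the Laplace transform of a positive measure $\mu$ on $\R$.
\end{corollary}

Consequently all matrices \eqref{hankel} are positive semidefinite, and $Z$ is holomorphic for $\Re\beta>0$ with $|Z(\beta)|\le Z(\Re\beta)$. The specific heat is $\beta^2$ times a variance, so the entropy $(1-\beta\partial_\beta)\ln Z$ is non-increasing in $\beta$. If the ground state energy $E_0=-\lim\beta^{-1}\ln Z$ is finite, then $\e{\beta E_0}Z(\beta)$ is completely monotone. Its limits at $0$ and $\infty$ are the ``ground state degeneracies'' of \cite{AL}, and they become
\[
g_{\rm UV}=\mu(\R),\qquad g_{\rm IR}=\mu(\{E_0\}).
\]
Thus $g_{\rm UV}-g_{\rm IR}$ is the total mass of the excited states. The bare couplings in the corollary need not tend to zero, so it covers flows out of interacting fixed points as well.

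In the following cases we can dispense with the assumption that the limit exists.

\begin{theorem}\label{limits}
Let $F\ge0$ with $\int F=1$, and $f_\eps=\eps^{-1}F(\cdot/\eps)$. Let $Z_\eps$ be the effective partition function of one of the following models, where $\gamma_j>0$.
\begin{itemize}
\item[(i)] The Caldeira--Leggett model
\[
H=-\tfrac12\Delta_q+U(q)+H_{\rm f}+\sum_{j=1}^n\Big(\sqrt{\gamma_j}\,q_j\phi_j(f_\eps)+\gamma_j\|f_\eps\|_2^2\,q_j^2\Big).
\]
Here $U$ is the sum of a continuous function bounded below by $c|q|^2-C$, $c>0$, and of finitely many Coulomb potentials of either sign.
\item[(ii)] The Anderson model, with interaction $H_{\rm S}+\sum_j\sqrt{2\gamma_j}\,\big(d_j^*\psi_j(f_\eps)+\psi_j(f_\eps)^*d_j\big)$, where $H_{\rm S}$ is any even self-adjoint polynomial in the $d_j,d_j^*$.
\item[(iii)] Any scale invariant environment, with interaction $\sum_j\Phi^j_\beta(f_\eps)$, where the $\Phi^j$ are finitely many Hermitian bounded scaling fields of dimensions less than $1/2$.
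\end{itemize}
Then there are constants $E_\eps$ such that $\e{\beta E_\eps}Z_\eps(\beta)$ converges for all $\beta>0$ as $\eps\to0$. The limit is the Laplace transform of a non-zero positive measure with support bounded below.
\end{theorem}

For harmonic $U$, part (i) is the positivity theorem of \cite{BC}, where $q$ is the momentum.

\vspace{1mm}\noindent\textbf{Remark.}
The error term in Theorem \ref{poly} cannot be improved. Take $\cV=v\psi(F)^*\psi(F)$ with $v\ne0$ and $0\ne F\ge0$, and put $c_k=\int_0^\infty t^k\int F(s)F(s+t)\,\dd s\,\dd t$. The Sommerfeld expansion for this rank one perturbation reads
\[
\ln Z(\beta)=-\beta E_0-\frac{\pi}{6\beta}\,\frac{v^2c_0c_1}{1+v^2c_0^2}+O(\beta^{-2}).
\]
So $\e{\beta E_0}Z(\beta)$ tends to $1$ from below, whereas $\e{\beta E_0}\hat\mu(\beta)$ can only do so from above.

\section{The spectrum at complex temperature}\label{spectrum}

In this section and the next we prove Theorem \ref{main}. We write $Z(\beta)=\cZ_\beta(A+\beta V)$ and $\alpha_s(X)=\e{\ii sK}X\e{-\ii sK}$.

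\subsection{Complex dilation}
It is enough to treat the case where $A$ and $V$ are entire analytic for $\alpha$ and
\begin{equation}\label{positive}
P+V\ge0,
\end{equation}
and to show that $Z$ is then non-increasing and belongs to $\cL$. Indeed, let $E_0=\inf\spec(P+V)$. By \eqref{borchers}, $\e{2\pi s}P+\alpha_s(V-E_0)\ge0$. Average this over the Gaussian $\sqrt{n/\pi}\,\e{-ns^2}\dd s$, and divide by the average of $\e{2\pi s}$. The result is $P+V_n\ge0$, where $V_n\in M$ is entire and $V_n\to V-E_0$ strongly. Let $A_n$ be the Gaussian average of $\alpha_s(A)$. By (A2) and Section \ref{seclaplace}, the assertion for $A_n,V_n$ implies that $\e{\beta E_0}Z(\beta)$ is non-increasing and in $\cL$. The claims about the total mass follow from $|\ln Z(\beta)|\le\|A\|+\beta\|V\|$.

From now on we make these assumptions, and we put $N=M_1$ and $L=K_1$. For $\zeta\in\C\setminus(-\infty,0]$ define
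\[
W(\zeta):=\alpha_{-s}(A+\zeta V)\in M,\qquad s=\frac{\ln\zeta}{2\pi}.
\]
This function is norm holomorphic, it is self-adjoint for $\zeta>0$, and
\begin{equation}\label{Wbounds}
\|W(\zeta)\|\le C(1+|\zeta|),\qquad\|W'(\zeta)\|\le C(1+|\zeta|^{-1}).
\end{equation}
For $\zeta=\beta>0$, \eqref{borchers} gives
\begin{equation}\label{conj}
\e{\ii sK}(L+W(\beta))\e{-\ii sK}=K_\beta+A+\beta V,\qquad\text{hence}\qquad Z(\beta)=\cZ_N(W(\beta)).
\end{equation}
The algebra is now fixed. The price is that $W$ is not linear in $\zeta$, and that $\Im W(\zeta)$ has no sign. The next lemma shows what remains of \eqref{positive}. Let $\HH$ be the upper half-plane.

\begin{lemma}\label{causal}
Let $\zeta\in\HH$ and $\sigma=\arg\zeta/2\pi\in(0,\frac12)$. Then
\[
\big\|\e{-\sigma L}\e{\ii t(L+W(\zeta))}\Omega\big\|\le1\qquad\text{for all }t\ge0 .
\]
\end{lemma}

\begin{proof}
For $\Im\zeta\ge0$ let $S_t(\zeta)$ be the right hand side of \eqref{Kbeta} with $\zeta$ in place of $\beta$. By \eqref{borchers} this is a strongly continuous contraction semigroup in $t\ge0$. The space $D(K)\cap D(P)$ is dense, since it contains the smooth vectors of the group generated by $K$ and $P$. By \eqref{borchers} it is invariant under $S_t(\zeta)$. So it is a core for the generator, which acts on it as $\ii(K+\zeta P)$.

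Let $T_t(\zeta)$ be the semigroup obtained by adding the bounded operator $\ii(A+\zeta V)$ to this generator. On the core,
\[
\Re\langle\psi,\ii(K+A+\zeta(P+V))\psi\rangle=-\Im\zeta\,\langle\psi,(P+V)\psi\rangle\le0 .
\]
Hence $\|T_t(\zeta)\|\le1$. By the Dyson series, $T_t(\zeta)\Omega$ is holomorphic in $\HH$ and continuous up to the real axis.

Now consider $u_t(\zeta)=\e{\ii t(L+W(\zeta))}\e{-\ii tL}$. Its Dyson series is built from the operators $\e{\ii rL}W(\zeta)\e{-\ii rL}$ with $0\le r\le t$. By \eqref{Kbeta} they all lie in $M$, and not just in $N$. So $u_t$ is a norm holomorphic function with values in $M$. For $X\in M$, the vector $\e{\ii sK}X\Omega$ is continuous and bounded by $\|X\|$ on the strip $0\le\Im s\le\frac12$, and holomorphic inside. Therefore both sides of
\[
\e{\ii sK}u_t(\zeta)\Omega=T_t(\zeta)\Omega,\qquad s=\ln\zeta/2\pi,
\]
are holomorphic in $\HH$ and continuous up to $(0,\infty)$. There they agree by \eqref{conj}, so they agree in $\HH$. This shows that $\|\e{-\sigma K}u_t(\zeta)\Omega\|\le1$.

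Finally, since $M\subset N$, the Tomita operator of $N$ extends that of $M$. So $\e{-L}\le\e{-K}$ as quadratic forms. The Heinz inequality gives $\|\e{-\sigma L}\psi\|\le\|\e{-\sigma K}\psi\|$ for $0\le\sigma\le\frac12$ and $\psi\in D(\e{-\sigma K})$.
\end{proof}

\subsection{A trace}
To count spectrum we pass to Takesaki's crossed product \cite{Ta}, in the concrete form used in \cite{Wi}. On $L^2(\R,\dd r;\cH)$ let $h=L+r$, and let $\cR$ be the von Neumann algebra generated by $N$ and the bounded functions of $h$. Its elements act fibrewise, $X=\int^\oplus X(r)\dd r$, and
\[
\tau(X)=\int\langle\Omega,X(r)\Omega\rangle\,\e{r}\dd r,\qquad X\ge0,
\]
is a faithful normal semifinite trace on $\cR$. The shift $(\theta_sX)(r)=X(r-s)$ is an automorphism of $\cR$ which fixes $N$, maps $h$ to $h-s$, and multiplies $\tau$ by $\e{s}$. For $\beta>0$ and $f\ge0$, the spectral theorem and \eqref{conj} give
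\begin{equation}\label{density}
\tau\big(f(h+W(\beta))\big)=\int\langle\Omega,f(L+W(\beta)+r)\Omega\rangle\,\e{r}\dd r=Z(\beta)\int f(x)\,\e{x}\dd x .
\end{equation}
For a bounded interval $I$, the projection $p=1_I(h)$ has the finite trace $\int_I\e{x}\dd x$. In the norm of $L^2(\tau)$,
\begin{equation}\label{L2bound}
\big\|p\,\e{\ii t(h+W(\zeta))}p\big\|_2^2=\int_I\big\|1_I(L+r)\,\e{\ii t(L+W(\zeta))}\Omega\big\|^2\,\e{r}\dd r\le C_I
\end{equation}
for all $t\ge0$ and $\zeta\in\HH$. This follows from Lemma \ref{causal}, because $|L|\le|I|$ on the range of $1_I(L+r)$ when $r\in I$.

\subsection{Counting the spectrum}
We now extend \eqref{density} to complex temperatures. We write $\zeta=\xi+\ii\eta$, and $\lambda=x+\ii y$ for the spectral parameter. The spectrum of $h+W(\zeta)$ will be distributed according to a measure $\e{x}\dd x\,m_\zeta(\dd y)$.

\begin{proposition}\label{count}
There is a measurable family $(m_\zeta)_{\zeta\in\HH}$ of positive measures on $\R$ with the following properties.
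\begin{itemize}
\item[(a)] $m_\zeta$ is supported in $[0,\|\Im W(\zeta)\|]$.
\item[(b)] $m_\zeta(\R)\le\e{C(1+|\zeta|)}$.
\item[(c)] $m_\zeta(\R)\to Z(\beta)$ as $\zeta\to\beta>0$.
\item[(d)] Let $\Psi(\zeta,\lambda)=\e{-x}\Psi_0(\zeta,y)$ be real and smooth on $\HH\times\C$, with non-negative Levi form wherever $y\ge0$. Then $\zeta\mapsto\int\Psi_0(\zeta,y)\,m_\zeta(\dd y)$ has non-negative distributional Laplacian.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Construction.} For a bounded interval $I$ let $p=1_I(h)$, $\bar p=1-p$, and
\[
\cO_I=\big\{(\zeta,\lambda):\ \zeta\notin(-\infty,0],\ \operatorname{dist}(\lambda,\R\setminus I)>\|W(\zeta)\|\big\}.
\]
On this open set $\bar p(h+W-\lambda)\bar p$ has a holomorphic inverse $G\in\bar p\cR\bar p$. The Feshbach operator
\[
B_I=p(h+W-\lambda)p-pWGWp
\]
is holomorphic with values in the finite algebra $p\cR p$. If $|y|>\|\Im W\|$, then $h+W-\lambda$ is invertible. So is $B_I$, and
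\begin{equation}\label{feshbach}
(h+W-\lambda)^{-1}=G+(p-GWp)B_I^{-1}(p-pWG).
\end{equation}
Put $u_I=\tau(\ln|B_I|)$. By Lemma \ref{det} in the Appendix, $u_I$ is plurisubharmonic on $\cO_I$, and pluriharmonic where $|y|>\|\Im W\|$. Every point of $\cO_I$ is joined to that region by increasing $|y|$. Hence $u_I$, and each slice $u_I(\zeta,\cdot)$, is locally integrable.

Let $I\subset I'$ and $q=1_{I'\setminus I}(h)$. On $\cO_I$ the block $qB_{I'}q$ has the inverse $qGq$, and its Schur complement in $B_{I'}$ is $B_I$. By Lemma \ref{det}, the difference $u_{I'}-u_I=\tau(\ln|qB_{I'}q|)$ is pluriharmonic. Thus
\[
\Theta=\frac{\ii}{\pi}\,\partial\bar\partial u_I,\qquad n_\zeta=\frac1{2\pi}\Delta_\lambda u_I(\zeta,\cdot)
\]
do not depend on $I$. They define a closed positive $(1,1)$-current on $(\C\setminus(-\infty,0])\times\C$, and positive measures on $\C$.

Since $\theta_s(B_I(\zeta,\lambda))=B_{I+s}(\zeta,\lambda+s)$, a real translation of $\lambda$ by $s$ multiplies $\Theta$ and $n_\zeta$ by $\e{s}$. So the coefficients of $\Theta$ are products of $\e{x}\dd x$ with locally finite measures in $(\zeta,y)$, and
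\[
n_\zeta(\dd\lambda)=\e{x}\dd x\;m_\zeta(\dd y).
\]
This defines $m_\zeta$.

\emph{Proof of (a).} We have seen that $\Theta$ and $n_\zeta$ vanish where $|y|>\|\Im W\|$. By \eqref{L2bound},
\[
X(\zeta,\lambda)=-\ii\int_0^\infty\e{-\ii t\lambda}\,p\,\e{\ii t(h+W(\zeta))}p\;\dd t
\]
is a holomorphic function on $\HH\times\{y<0\}$ with values in $L^2(p\cR p)$. For $y<-\|W\|$ it equals $p(h+W-\lambda)^{-1}p=B_I^{-1}$. By analytic continuation along vertical lines, $B_IX=p$ on all of $\cO_I\cap(\HH\times\{y<0\})$. By Lemma \ref{det} (iii), $u_I$ is pluriharmonic there. Hence, over $\HH$, both $\Theta$ and the $n_\zeta$ are supported in $\{0\le y\le\|\Im W(\zeta)\|\}$.

\emph{Proof of (b).} Let $w=1+\|W(\zeta)\|$, $I=[-12w,12w]$ and $\lambda_0=2\ii w$. On the disc $|\lambda-\lambda_0|\le8w$ we have $\|G\|\le1/w$ and $\|B_I\|\le24w$. At its center, $\|B_I^{-1}\|\le1/w$. Jensen's formula gives
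\[
n_\zeta(|\lambda-\lambda_0|\le4w)\,\ln2\le\tau(p)\ln24\le\e{12w}\ln24 .
\]
This smaller disc contains $[0,1]\times[0,w]$. Now use \eqref{Wbounds}.

\emph{Proof of (c).} Choose $I$ so large that $\cO_I$ contains $\{\beta\}\times\{|\lambda|\le1\}$. As $\zeta\to\beta$, the subharmonic functions $u_I(\zeta,\cdot)$ on the unit disc are uniformly bounded above. Off the real axis they converge locally uniformly to $u_I(\beta,\cdot)$. By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Ho} they converge in $L^1_{\rm loc}$, so $n_\zeta\to n_\beta$ vaguely on the disc. The support of $m_\zeta$ shrinks to $\{0\}$, and therefore $m_\zeta(\R)\to m_\beta(\R)$.

It remains to identify $n_\beta$. Let $T=h+W(\beta)$, which is self-adjoint. We have $\partial_\lambda B_I=-p-pWG^2Wp$. So for $y\neq0$, \eqref{feshbach} and the cyclicity of the trace give
\[
2\partial_\lambda u_I=\tau(B_I^{-1}\partial_\lambda B_I)=-\tau\big((T-\lambda)^{-1}-G\big),
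\]
and the last operator has trace norm $O(1/|y|)$. Let $f\in C_c^\infty(-1,1)$, with an almost analytic extension $\tilde f$ supported in the unit disc. Since $G$ is holomorphic there, the Helffer--Sj\"ostrand formula yields
\[
\tau(f(T))=\frac1\pi\int\partial_{\bar\lambda}\tilde f\;\tau\big((T-\lambda)^{-1}-G\big)\,\dd x\,\dd y=\int\tilde f\,\dd n_\beta=\int f\,\dd n_\beta .
\]
Comparison with \eqref{density} shows that $m_\beta(\R)=Z(\beta)$.

\emph{Proof of (d).} Let $0\le\chi\in C_c^\infty(\HH)$. Let $0\le g\in C_c^\infty(\R)$ have integral one, and put $g_k(x)=g(x/k)/k$. The function $\chi(\zeta)g_k(x)$ has compact support on the support of $\Theta$. As $\Theta$ is closed,
\begin{align*}
\frac12\int\Delta\chi(\zeta)\int\Psi_0\,\dd m_\zeta\;\dd\xi\,\dd\eta
&=\int g_k\Psi\;\ii\partial\bar\partial\chi\wedge\Theta
=\int\chi\;\ii\partial\bar\partial(g_k\Psi)\wedge\Theta\\
&=\int\chi\,g_k\;\ii\partial\bar\partial\Psi\wedge\Theta+O(1/k).
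\end{align*}
In the last step, the factor $\e{-x}$ in $\Psi$ and its derivatives cancels the factor $\e{x}$ in $\Theta$, and $\|g_k'\|_1+\|g_k''\|_1=O(1/k)$. The remaining integral is non-negative. Let $k\to\infty$.
\end{proof}

\section{The effective measure of states}\label{measure}

From here on we use only Proposition \ref{count} and \eqref{Wbounds}.

\subsection{A family of subharmonic functions}
For $\zeta\in\HH$, every $\lambda\in\C$ can be written uniquely as $\lambda=a+b\zeta$ with real $a,b$. Explicitly, $b=y/\eta$ and $a=x-\xi b$. For $\beta>0$ define
\[
\cP_\beta(\zeta)=\frac{\eta}{|\zeta-\beta|^2},\qquad
Y_\zeta(\beta)=\int\e{(\xi-\beta)y/\eta}\,m_\zeta(\dd y).
\]
By (a), $Y_\zeta$ is the Laplace transform of a positive measure on $[0,\infty)$. We shall compare $Z$ with it.

\begin{lemma}\label{subh}
The following functions of $\zeta\in\HH$ have non-negative distributional Laplacian:
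\begin{itemize}
\item[(i)] $\cP_\beta(\zeta)\,Y_\zeta(\beta)\,\e{-\delta|\zeta-\beta|^2}$, for $\beta>0$ and $\delta\ge0$;
\item[(ii)] $\sum_kc_k\cP_{\beta_k}(\zeta)Y_\zeta(\beta_k)$, for finitely many $\beta_k>0$ and $c_k\in\R$ such that
\begin{equation}\label{expol}
\sum_kc_k\e{-\beta_kb}\ge0\qquad\text{for all }b\ge0 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $f$ and $g$ be holomorphic with $\Im g>0$, and put $r=\Im f/\Im g$. The function $\e{-r}\Im g$ is a convex function of the pluriharmonic functions $\Im f$ and $\Im g$. Its Levi form is
\[
\frac{\e{-r}}{4\Im g}\,|\dd f-r\,\dd g|^2 .
\]
Take $g=1/(\beta-\zeta)$ and $f=\lambda g+\delta\zeta$. Then $\Im g=\cP_\beta$ and $r=a+\beta b+\delta|\zeta-\beta|^2$. Since $a+\beta b=x-(\xi-\beta)y/\eta$, (i) follows from Proposition \ref{count} (d).

For $\delta=0$ we have $\lambda-r=-b/g$, so $\dd f-r\,\dd g=g\,(\dd\lambda-b\,\dd\zeta)$. Also $|g|^2/\Im g=1/\eta$. Hence the Levi form of $\cP_\beta\,\e{-a-\beta b}$ is
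\begin{equation}\label{levi}
\e{-\beta b}\cdot\frac{\e{-a}}{4\eta}\,|\dd\lambda-b\,\dd\zeta|^2 .
\end{equation}
The second factor does not depend on $\beta$. So under \eqref{expol}, the function $\sum_kc_k\cP_{\beta_k}\e{-a-\beta_kb}$ has non-negative Levi form where $y\ge0$. This gives (ii).
\end{proof}

\begin{lemma}\label{maxpr}
Let $v=\sum_k\cP_{\beta_k}e_k$ be a finite sum. Assume that each $e_k$ is bounded and measurable on $\HH$ and tends to $0$ as $\zeta\to\beta_k$. If $\Delta v\ge0$, then $v\le0$ almost everywhere.
\end{lemma}

\begin{proof}
The function $\cP_\beta$ is harmonic, and it tends to $0$ at $\infty$ and at every real point other than $\beta$. So for $\delta>0$ the function $v-\delta\sum_k\cP_{\beta_k}$ has upper limit at most $0$ at every point of $\R\cup\{\infty\}$. It agrees almost everywhere with a subharmonic function, namely the limit of its averages over small discs, and this function has the same property. Apply the maximum principle and let $\delta\to0$.
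\end{proof}

\subsection{Complete monotonicity}
We first show that for each $\beta>0$
\begin{equation}\label{YleZ}
Y_\zeta(\beta)\le Z(\beta)\qquad\text{for almost all }\zeta\in\HH .
\end{equation}
If $\xi\le\beta$, the exponent in $Y_\zeta(\beta)$ is non-positive by (a). If $\xi\ge\beta/2$, then $\|\Im W(\zeta)\|\le C_\beta\eta$ by \eqref{Wbounds}, so $0\le y/\eta\le C_\beta$ on the support of $m_\zeta$. Together with (b) and (c), this shows that $Y_\zeta(\beta)$ grows at most exponentially in $|\zeta|$, and that
\[
Y_\zeta(\beta)\to Z(\beta)\qquad\text{as }\zeta\to\beta .
\]
Hence for $\delta>0$ the function $e(\zeta)=Y_\zeta(\beta)\e{-\delta|\zeta-\beta|^2}-Z(\beta)$ is bounded and tends to $0$ at $\beta$. By Lemma \ref{subh} (i) and Lemma \ref{maxpr}, $e\le0$ almost everywhere. Letting $\delta\to0$ gives \eqref{YleZ}.

Now assume \eqref{expol}. By \eqref{YleZ}, the functions $e_k=c_k(Y_\zeta(\beta_k)-Z(\beta_k))$ are bounded outside a null set. Lemma \ref{subh} (ii) and Lemma \ref{maxpr} yield
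\[
\sum_kc_k\cP_{\beta_k}(\zeta)\,Z(\beta_k)\ge\sum_kc_k\cP_{\beta_k}(\zeta)\,Y_\zeta(\beta_k)
\]
almost everywhere. Multiply by $|\zeta|^2/\eta$, and let $\zeta\to\infty$ outside the null sets. Each $|\zeta|^2\cP_{\beta_k}/\eta$ tends to $1$, the $Y_\zeta(\beta_k)$ stay bounded, and $\sum_kc_kY_\zeta(\beta_k)\ge0$ by (a) and \eqref{expol}. We conclude that
\[
\sum_kc_kZ(\beta_k)\ge0 .
\]
For \eqref{expol} we may take the square of any real exponential sum. Since $Z$ is continuous by \eqref{conj} and (A1), this shows that $Z\in\cL$. Taking $\e{-\beta b}-\e{-\beta'b}$ with $\beta<\beta'$ shows that $Z$ is non-increasing. Theorem \ref{main} is proved. \hfill$\Box$

\vspace{1mm}\noindent\textbf{Remark.}
The proof suggests a link with resonances, which we offer only as a heuristic. As $|\zeta|\to\infty$ with $\arg\zeta=\vartheta$, the operator $(L+W(\zeta))/\zeta$ tends formally, after a unitary dilation, to $\e{-\ii\vartheta}P+\alpha_{-\ii\vartheta/2\pi}(V)$. This is the dilated Hamiltonian of \cite{BFS}. An eigenvalue $E-\ii\Gamma$ of it corresponds to a branch $\lambda\approx(E-\ii\Gamma)\zeta$. By \eqref{levi}, such a branch contributes the weight $\pi^{-1}\e{-a}|\lambda'-b|^2\dd\xi\,\dd\eta$ at the energy $b=E-\Gamma\cot\vartheta$. Integration over $|\zeta|$ leaves $\dd\vartheta/\pi$. This is a Lorentz profile of mass one, as found in \cite{BC} for the oscillator.

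\section{Removing the ultraviolet cutoff}\label{uv}

For a test function $F$ supported in $(0,1)$ and a field of dimension $d$, \eqref{thermalfield} gives $\Phi_\beta(F)=\Phi(F^{1/\beta})$, where
\begin{equation}\label{Fdelta}
F^\delta(x)=(1+2\pi\delta x)^{d-1}\,F\Big(\frac{\ln(1+2\pi\delta x)}{2\pi\delta}\Big),\qquad F^0=F .
\end{equation}
The map $\delta\mapsto F^\delta$ is smooth from $[0,1]$ to $C_c^\infty(0,\infty)$.

\subsection{Polynomial interactions}
Let $V_\delta=\cV(\Phi^1(F_1^\delta),\dots,\Phi^n(F_n^\delta))$. This is a norm smooth family of self-adjoint elements of $M$, with $\|\partial_\delta^2V_\delta\|\le C|\cV|$. Put $V=V_0$ and $A=\partial_\delta V_\delta|_{\delta=0}$. By Taylor's formula,
\[
\|\beta V_{1/\beta}-(A+\beta V)\|\le C|\cV|/\beta\qquad\text{for }\beta\ge1 .
\]
Theorem \ref{poly} now follows from (A1) and Theorem \ref{main}. \hfill$\Box$

\subsection{Bose fields}
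Here we prove Theorem \ref{bose}. With $d=1$ in \eqref{Fdelta}, let $G=\partial_\delta F^\delta|_{\delta=0}$ and $\tilde F=(F+G/\beta)\circ x_\beta$. Since $F=F^{1/\beta}\circ x_\beta$ and $\dot x_\beta\ge1$ on $\R_+$, we have $\|\tilde F-F\|_2\le C/\beta^2$ for $\beta\ge1$. By \eqref{cov}, and after enlarging $C$,
\begin{equation}\label{covdiff}
|\hat D_{\tilde F}(\nu)-\hat D_F(\nu)|\le2C/\beta^2\qquad\text{for all }\nu .
\end{equation}
Let $\tilde Z(\beta)$ be given by \eqref{Zbose} with $\tilde F$ in place of $F$.

\emph{The function $\tilde Z$ belongs to $\cL$.} By \eqref{sinh}, the Wick expansion of $\tilde Z(\beta)$ is, up to the dimension factor, the series (A3) in $M_\beta$ for
\[
X=\sum_jQ_j\phi_j(G)+\beta\Big(H_{\rm S}+\sum_jQ_j\phi_j(F)\Big).
\]
Replace each of the field operators $\phi$ in $X$ by $R\sin(\phi/R)$. Theorem \ref{main} applies to the result, so it suffices to pass to the limit $R\to\infty$ in (A3), at fixed $\beta$.

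The Green function of $l$ Weyl operators $\e{\ii v_k\phi}$ has the form $\exp(-\frac12\sum C_{kk'}v_kv_{k'})$. Here $|C_{kk'}|$ is bounded uniformly in the times, and the modulus of the Green function is at most $1$ for real $v$. Since
\[
R\sin(\phi/R)=\frac{R}{2\ii}\int_{-1/R}^{1/R}\partial_v\e{\ii v\phi}\,\dd v,
\]
the Green function of $l$ truncated fields is the average of $\ii^{-l}\partial_{v_1}\cdots\partial_{v_l}$ of this Gaussian over $|v_k|\le1/R$. So it converges to the Green function of the fields. Cauchy's estimate with radius $\min(l^{-1/2},R/l)$ bounds it by $(C'\max(\sqrt l,l/R))^l$. The $k$-th term of (A3) consists of exponentially many such functions with $l\le k$, integrated over a simplex of volume $1/k!$. Hence the series is dominated uniformly for large $R$, and $\tilde Z=\hat\mu\in\cL$.

\emph{Comparison.} For $0\le r\le1$ let $Z^\pm_r$ be given by \eqref{Zbose} with the covariance $(1-r)D_{\tilde F}+rD_F$ and the matrix $H_{\rm S}\pm rC\beta^{-2}\sum_jQ_j^2$. This is the effective partition function of a system coupled to two independent sets of fields. Let $\hat\Gamma_j(\nu)=\int_0^\beta\e{\ii\nu s}\langle Q_j(s)Q_j(0)\rangle\dd s$, taken in its interacting equilibrium state. The spectral representation of a thermal two-point function gives
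\[
\hat\Gamma_j(\nu)\ge0,\qquad\sum_\nu\hat\Gamma_j(\nu)=\beta\langle Q_j^2\rangle .
\]
By Gaussian integration by parts,
\[
\frac{\dd}{\dd r}\ln Z_r^\pm=\frac12\sum_{j,\nu}\Big(\hat D_F(\nu)-\hat D_{\tilde F}(\nu)\mp\frac{2C}{\beta^2}\Big)\hat\Gamma_j(\nu).
\]
With \eqref{covdiff} we obtain $Z_1^+\le\tilde Z\le Z_1^-$, which is the asserted inequality. The logarithmic bound follows, since a perturbation $X$ of $H_{\rm S}$ changes $\ln Z$ by at most $\beta\|X\|$. Finally, interpolating between $D_{\tilde F}$ and $0$ in the same way gives
\[
\ln\tilde Z(\beta)\le\ln\Tr\e{-\beta H_{\rm S}}+\beta\|\tilde F\|_2^2\sum_j\|Q_j\|^2 .
\]
So the support of $\mu$ is bounded below. \hfill$\Box$

\subsection{Existence of the limit}
It remains to prove Theorem \ref{limits}. Put
\[
\chi(\nu)=\iint F(t)F(t')\,\e{-|\nu||t-t'|}\dd t\,\dd t'\in[0,1].
\]
Let $\nu$ run through $\frac{2\pi}\beta\mathbb Z$ or through $\frac{2\pi}\beta(\mathbb Z+\frac12)$. Summing the logarithmic series under the integral, we find a constant $c_F$, depending on this choice, such that
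\begin{equation}\label{logsum}
\sum_{\nu>0}\frac{\chi(\eps\nu)}{\nu}=\frac\beta{2\pi}\Big(\ln\frac\beta\eps+c_F\Big)+o(1)\qquad\text{as }\eps\to0 .
\end{equation}
We abbreviate $\rho_j=\gamma_j\beta/2\pi$.

\emph{Proof of (i).} Let $\mathsf w$ be the Wiener measure on loops of duration $\beta$ in $\R^n$, integrated over the starting point. Write $\hat q(\nu)=\beta^{-1/2}\int_0^\beta\e{\ii\nu s}q(s)\dd s$. The Feynman--Kac formula and \eqref{cov} turn \eqref{Zbose} into
\begin{equation}\label{FK}
Z_\eps(\beta)=\int\mathsf w(\dd q)\exp\Big(-\int_0^\beta U(q)\,\dd s-\frac12\sum_{j,\nu}\gamma_j|\nu|\chi(\eps\nu)|\hat q_j(\nu)|^2\Big).
\end{equation}
Under $\mathsf w$ the mean of $q$ is distributed by $(2\pi\beta)^{-n/2}$ times Lebesgue measure. The $\hat q_j(\nu)$, $\nu>0$, are independent complex Gaussians of variance $\nu^{-2}$. Therefore
\[
X_\eps=\sum_j\sum_{\nu>0}\gamma_j\nu\chi(\eps\nu)\big(|\hat q_j(\nu)|^2-\nu^{-2}\big)
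\]
converges in mean square to $X_0$. For every $p>0$,
\[
\mathbb E\,\e{-pX_\eps}=\prod_j\prod_{\nu>0}\frac{\exp(p\gamma_j\chi(\eps\nu)/\nu)}{1+p\gamma_j\chi(\eps\nu)/\nu}\le\prod_j\e{p\rho_j}\,\Gamma(1+p\rho_j),
\]
by the Weierstrass product for the Gamma function. So $\e{-X_\eps}\to\e{-X_0}$ in mean square as well.

Coulomb potentials are infinitesimally form bounded. Hence $\int\mathsf w(\dd q)\exp(-\int(2U-c|q|^2))$ is finite, and at most $\e{C\beta}$ for $\beta\ge1$. We apply the Cauchy--Schwarz inequality, with this as one factor and with the weight $\exp(-c\int|q|^2)$ in the other. Together with \eqref{logsum} it shows that, for suitable $E_\eps$,
\[
\e{\beta E_\eps}Z_\eps(\beta)\to Z(\beta):=\prod_j\rho_j^{-\rho_j}\int\mathsf w(\dd q)\,\e{-\int U-X_0}\in(0,\infty).
\]
The same estimate and Stirling's formula give $Z(\beta)\le\e{C\beta}$ for $\beta\ge1$.

To see that $Z\in\cL$, first replace each Coulomb singularity $1/|x|$ by $\min(1/|x|,R)$, and restrict the loops to the cube $(-R,R)^n$. Replacing the cube by a lattice turns \eqref{FK} into a model \eqref{Hbose} with cutoff $1/\eps$ and $\|Q_j\|^2\le\gamma_jR^2$. By Theorem \ref{bose}, its partition function is within a factor $\exp(C R^2\eps/\beta)$ of an element of $\cL$ for $\beta\ge\eps$, whatever the lattice spacing. The integrand in \eqref{FK} is now bounded and almost everywhere continuous in the loop. So the invariance principle for bridges lets us send the spacing to zero. Next let $\eps\to0$, and then $R\to\infty$ by dominated convergence. Since $\cL$ is closed, $Z\in\cL$.

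\emph{Proof of (ii).} Now $\nu\in\frac{2\pi}\beta(\mathbb Z+\frac12)$. For $H_{\rm S}=0$ the model is quadratic. Its partition function and the Green functions of the $d_j$ are
\[
Z^0_\eps(\beta)=\prod_j2\prod_{\nu>0}\Big(1+\frac{\gamma_j\chi(\eps\nu)}\nu\Big)^2,\qquad\frac1{\ii\nu+\ii\gamma_j\chi(\eps\nu)\operatorname{sgn}\nu}.
\]
By \eqref{logsum} and the Weierstrass product, for suitable $E_\eps$,
\[
\e{\beta E_\eps}Z_\eps^0(\beta)\to\prod_j2\pi\,\rho_j^{2\rho_j}\,\Gamma(\tfrac12+\rho_j)^{-2},
\]
which grows at most exponentially. The Green functions differ from $1/\ii\nu$ by $O(\nu^{-2})$, uniformly in $\eps$. So they converge uniformly in imaginary time.

The quotient $Z_\eps/Z_\eps^0$ is the series (A3) for the perturbation $\beta H_{\rm S}$ of the quadratic model. By Wick's theorem each of its terms converges, and the $k$-th term is at most $(\beta\|H_{\rm S}\|)^k/k!$. By (A1) the limit lies between $\e{-\beta\|H_{\rm S}\|}$ and $\e{\beta\|H_{\rm S}\|}$. Finally, in units of the cutoff we have $|\cV|=O(\sqrt\eps)$, so Corollary \ref{gthm} applies.

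\emph{Proof of (iii).} For a field of dimension $d$, \eqref{Fdelta} and a dilation give
\[
\|\Phi_\beta(f_\eps)-\Phi(f_\eps)\|\le C\eps^{1-d}/\beta\qquad\text{for }\eps\le\beta .
\]
So by (A1) we may use the interaction $V_\eps=\sum_j\Phi^j(f_\eps)$, to which Theorem \ref{main} applies directly.

We claim that $V_\eps$ is a Cauchy family in the norm $\|X\|_P=\|(P+1)^{-1/2}X(P+1)^{-1/2}\|$. For $\eps/2\le\eps'\le\eps$ we have $f_{\eps'}-f_\eps=\eps^{-1}G'(\cdot/\eps)$, where $G$ ranges over a bounded subset of $C_c^\infty(0,1)$. Split a vector $\psi$ into its components with $P\le1$ and $P>1$. Use $\Phi(G')=-\ii[P,\Phi(G)]$ between the low energy components, and the norm of $\Phi(G')$ in the other terms. This gives $|\langle\psi,\Phi(G')\psi\rangle|\le C\|\psi\|\,\|P^{1/2}\psi\|$. After a dilation,
\[
\|\Phi(f_{\eps'})-\Phi(f_\eps)\|_P\le C\eps^{1/2-d}.
\]
This is summable over dyadic $\eps$, which proves the claim.

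Fix $\eps_0$ so that $\|V_\eps-V_{\eps_0}\|_P\le\frac12$ for all $\eps\le\eps_0$. By (A1) and Theorem \ref{main}, the convex function $c(X)=\ln\cZ_\beta(\beta X)$ on the self-adjoint part of $M$ satisfies
\[
-\beta\langle\Omega,X\Omega\rangle\le c(X)\le-\beta\inf\spec(P+X).
\]
Hence $|c(X)|\le\beta(\|V_{\eps_0}\|+1)$ on the ball $\|X-V_{\eps_0}\|_P\le1$. A bounded convex function on a ball is Lipschitz on the ball of half the radius. So $c(V_\eps)$ converges, and its limit is $O(\beta)$. Since $\cL$ is closed, the assertion follows with $E_\eps=0$. \hfill$\Box$

\section{Appendix}

We collect the properties of the Fuglede--Kadison determinant that were used in Section \ref{spectrum}. Its subharmonicity goes back to Brown \cite{Br}.

\begin{lemma}\label{det}
Let $\mathcal N$ be a von Neumann algebra with a faithful normal finite trace $\tau$. For $B\in L^2(\mathcal N)$ put $\ell(B)=\tau(\ln|B|)\in[-\infty,\infty)$.
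\begin{itemize}
\item[(i)] $\ell(BX)=\ell(B)+\ell(X)$ for $B\in\mathcal N$ and $X\in L^2(\mathcal N)$. On the invertible elements of $\mathcal N$ we have $\dd\ell=\Re\tau(B^{-1}\dd B)$. In particular $\ell$ is pluriharmonic there, and it vanishes on block triangular elements with unit diagonal.
\item[(ii)] If $B$ is a holomorphic function with values in $L^2(\mathcal N)$, then $\ell(B)$ is plurisubharmonic, possibly identically $-\infty$.
\item[(iii)] If $B$ and $X$ are holomorphic with values in $\mathcal N$ and $L^2(\mathcal N)$ respectively, and $BX=1$, then $\ell(B)$ is finite and pluriharmonic.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) see \cite{FuK} and \cite[Proposition 2.5]{HS}.

For (ii), note that $\ell$ is the decreasing limit of $\ell_\delta(B)=\frac12\tau(\ln(B^*B+\delta))$ as $\delta\downarrow0$. On $\mathcal N$ the differential of $\ell_\delta$ is $\Re\tau((B^*B+\delta)^{-1}B^*\dd B)$, and $\|(B^*B+\delta)^{-1}B^*\|\le\delta^{-1/2}$. So $\ell_\delta$ is Lipschitz on $L^2(\mathcal N)$. On a small disc, an $L^2$-valued holomorphic function is a uniform limit of polynomials with coefficients in $\mathcal N$. For such a polynomial,
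\[
\partial_z\partial_{\bar z}\,\ell_\delta(B)=\frac\delta2\,\tau\Big((B^*B+\delta)^{-1}B'^*(BB^*+\delta)^{-1}B'\Big)\ge0 .
\]
This proves (ii).

In the situation of (iii), part (i) gives $\ell(B)=-\ell(X)$, and both $\ell(B)$ and $\ell(X)$ are plurisubharmonic by (ii).
\end{proof}

\end{document}
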